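# COMPLEX HYPERSURFACES IN THE BALL OF $\mathbb C^N$ WITH PRESCRIBED INTRINSIC DISTANCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of P. Yang, J. Globevnik constructed a closed complex hypersurface in the unit ball of $\mathbb C^N$ whose boundary is infinitely far away. We show that all intrinsic distances on such a hypersurface can be prescribed. Given a length metric $d$ on the ball that is not smaller than the Euclidean metric, and given $\varepsilon>0$, we construct an $\varepsilon$-dense closed complex hypersurface whose intrinsic Euclidean distance differs from $d$ by less than $\varepsilon$ at every pair of points. In particular, there are bounded complete hypersurfaces arbitrarily close, in the Gromov–Hausdorff sense, to Euclidean space or to complex hyperbolic space.

## 1. Introduction and the main result

Let $\mathbb B$ be the open unit ball of $\mathbb C^N$, $N\ge2$. For a submanifold $M$ of $\mathbb C^N$, let $d_M(p,q)$ be the infimum of the Euclidean lengths of paths in $M$ from $p$ to $q$.

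Yang [Y] asked whether a bounded complex submanifold can be complete for $d_M$. Jones [J] found such curves, and Alarcón and López [AL] found embedded ones in $\mathbb C^2$. Globevnik [G1] settled the problem in all dimensions by constructing a complete closed hypersurface of $\mathbb B$. Later work produced such hypersurfaces in pseudoconvex domains [G2], with restrictions on the topology [AGL], and in foliations [A1]. See the survey [A2].

These results estimate one distance, the distance to the boundary, and only from below. They leave open which metric spaces occur as $(M,d_M)$. The inclusion $M\to\mathbb B$ does not increase distances. We prove that, up to an arbitrarily small additive error, this is the only restriction on a metric that is to be reproduced by a hypersurface filling the ball.

**DEFINITION 1.1.** *A metric $d$ on $\mathbb B$ is admissible if it is a length metric, it induces the usual topology, and $d(z,w)\ge|z-w|$ for all $z,w$.*

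Our main result is the following.

**THEOREM 1.1.** *Let $d$ be admissible and let $\varepsilon>0$. There is a connected, smooth, closed complex hypersurface $M$ of $\mathbb B$ such that every point of $\mathbb B$ is at $d$-distance less than $\varepsilon$ from $M$, and*
$$|d_M(p,q)-d(p,q)|<\varepsilon\qquad(p,q\in M).$$

The error is additive, and it is uniform up to the boundary. The theorem may be viewed as a holomorphic counterpart of the theorem of Nash and Kuiper [N, K] on short maps.

**COROLLARY 1.2.** *Let $\varepsilon>0$, and let $X$ be a complete simply connected Riemannian manifold of dimension $2N$ with nonpositive curvature, for instance $\mathbb R^{2N}$ or the ball with its Bergman metric. Then $\mathbb B$ contains a complete closed complex hypersurface at Gromov–Hausdorff distance less than $\varepsilon$ from $X$. It also contains one at finite Gromov–Hausdorff distance from a half-line.*

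**Proof.** If $d$ is complete, then $d$-bounded sets are relatively compact, so the hypersurface of Theorem 1.1 is complete.

The inverse of an exponential map of $X$, followed by $x\mapsto x/\sqrt{1+|x|^2}$, is a diffeomorphism $X\to\mathbb B$ that does not increase lengths. It carries the metric of $X$ to a complete admissible metric.

For the half-line, put $u=-\log(1-|z|^2)$ and use the Riemannian metric $|dz|^2+du^2$. Its distance differs from $|u(z)-u(w)|$ by at most $1+\pi$. ∎

**Remark.** The idea of a labyrinth is due to Globevnik [G1]. Labyrinths of tangent discs, and their polynomial convexity, come from [AGL]. For labyrinths in level sets of plurisubharmonic functions see [CK]. Smoothing of crossings was used for Yang's problem in [AL]. These labyrinths slow a path down in the radial direction. Here we must slow it down in every direction, and we must also bound all distances from above.

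## 2. Outline of the proof of Theorem 1.1

We exhaust $\mathbb B$ by convex polytopes, each obtained from the previous one by adding a tiny cap. We extend the hypersurface over one cap at a time.

Inside the new cap, the extension is so dense and well connected that it reproduces Euclidean distance. We call this part the *hub*. Passing from the old hypersurface to the hub costs a length between $\beta$ and $9\beta$, where $\beta$ is comparable to $\varepsilon$ and much larger than the cap. There are finitely many prescribed exceptions, called *gates*, where the passage is nearly free. Lines of gates then form a system of roads that reproduces $d$.

The toll is imposed by a labyrinth surrounding the place where the old hypersurface is cut off. The old hypersurface runs into this labyrinth straight through its plates. All new pieces avoid both the plates and the incoming hypersurface. They are given by equations of the form $H=e^{k\lambda}$.

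Sections 3–5 describe this extension. Section 6 constructs the caps and gates, and Section 7 completes the proof.

We use three standard facts.

- Paths of bounded length in a bounded set have a uniformly convergent subsequence after reparametrization, and length is lower semicontinuous. We call this *compactness of paths*.
- The Oka–Weil theorem.
- Kallin's lemma: the union of two polynomially convex compact sets is polynomially convex if their images under an entire function have disjoint convex hulls [S].

## 3. Hypersurfaces close to singular sets

**LEMMA 3.1.** *Let $G$ be entire, and suppose that its divisor $X$ is reduced and has normal crossings. Put $Z_c=\{G=c\}$. Given $\sigma,L>0$, there is a $\delta>0$ such that the following holds for all small $c\ne0$. If $\alpha$ is a path of length at most $L$ in $X\cap2\overline{\mathbb B}$, and $p,q\in Z_c$ are within $\delta$ of its ends, then $p$ and $q$ are joined in $Z_c$ by a path of length less than $\operatorname{length}(\alpha)+\sigma$ that stays within $\sigma$ of $\alpha$.*

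**Proof.** Near a point of $X$, choose coordinates in which $G=z_1\cdots z_r$. A point of $Z_c$ is joined to the set $|z_1|=\dots=|z_r|=|c|^{1/r}$ by a path in $Z_c$ along which the $\log|z_i|$, $i\le r$, vary linearly, while their arguments and the remaining coordinates stay fixed. Each $|z_i|$ is monotone on this path. Hence two points of $Z_c$ near the same point of $X$ are joined by a short path in $Z_c$.

With an arbitrarily small increase of length, we may assume that $\alpha$ meets the singular set of $X$ only finitely often. Off that set, $Z_c\to X$ in $C^1$. This proves the claim for one path. Uniformity follows by compactness of paths. ∎

Now let $H$ and $\lambda$ be entire. Assume that the divisor of $H$ consists of at most two smooth reduced hypersurfaces, called *branches*, which meet transversally. Assume also that, at the points of $\{\Re\lambda=0\}\cap3\overline{\mathbb B}$, the function $\lambda$ is noncritical on $\mathbb C^N$, on each branch, and on their intersection. Put
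$$Y_k=\{H=c_ke^{k\lambda}\},\quad \tfrac12<|c_k|<2,\qquad Y_\infty=\{H=0,\ \Re\lambda\le0\}\cup\{\Re\lambda=0\}.$$
A *sheet of the first kind* is the part of a branch that lies in $\{\Re\lambda<0\}$ and off the other branch. A *sheet of the second kind* is a set $\{\lambda=i\tau,\ H\ne0\}$ with $\tau\in\mathbb R$.

**LEMMA 3.2.** *The following hold in $2\overline{\mathbb B}$ as $k\to\infty$.*

*(a) $Y_k$ eventually lies in any given neighbourhood of $Y_\infty$.*

*(b) Along a compact arc in a sheet, $Y_k$ contains pieces that are $C^1$-close to the sheet. Every point of $Y_k$ close to the initial point of the arc lies on such a piece.*

*(c) Let $z\in Y_\infty$ and $\sigma>0$. There are a neighbourhood $V$ of $z$ and a compact subset $K$ of the union of the sheets such that every point of $Y_k\cap V$ is joined in $Y_k$, by a path shorter than $\sigma$, to a point at distance $o(1)$ from $K$. If $\Re\lambda(z)=0$, then $K$ can be taken in the sheets of the second kind.*

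**Proof.** Where $\Re\lambda<0$, we have $e^{k\lambda}\to0$. Where $H\ne0$, the set $Y_k$ is locally the union of the hypersurfaces
$$\lambda-k^{-1}\log(H/c_k)=2\pi in/k,\qquad n\in\mathbb Z.$$
This gives (a) and (b). It also gives (c) when $z$ lies on a sheet.

Suppose that $\Re\lambda(z)=H(z)=0$. Use coordinates $(\lambda,z_1,\dots,z_r,u)$ with $H=z_1\cdots z_r$ and $r\le2$. Keeping $u$ fixed, increase the $|z_i|$ one after another, along rays, to a small fixed number $r_0$. Determine $\lambda$ from the equation of $Y_k$. Then $\Im\lambda$ is constant, and $\Re\lambda$ increases to a value $o(1)$. So the path is short and ends as required.

Finally, suppose that $\Re\lambda(z)<0$ and $H=z_1z_2$ near $z$. Start at a point with $|z_1|\le|z_2|$. Increase $|z_2|$ along a ray to $r_0$, and solve for $z_1$. Since $e^{k\lambda}$ is exponentially small, the implicit function theorem applies. The ratio $|z_1/z_2|$ decreases while $|z_2|$ is small compared with $1/k$, and it is exponentially small afterwards. Thus the path has length $O(r_0)$. ∎

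## 4. A labyrinth with a prescribed cost of crossing

Let $F$ be entire, let $M=\{F=0\}$, and let $\ell$ be a complex affine function with $|\nabla\Re\ell|=1$. We call $(F,\ell)$ *regular* if

- $dF\ne0$ on $M$,
- $M$ contains no complex hyperplane, and
- $M$ is transverse to $\{\Re\ell=0\}$.

We allow $M=\emptyset$. Fix a regular pair. For small $s>0$, put
$$v=(\Re\ell-s,\ F)\colon\mathbb C^N\to\mathbb R^3.$$
This map is a submersion near $\{v=0\}\cap3\overline{\mathbb B}$, with bounds independent of $s$.

If a compact set $O$ is convex in a given holomorphic chart, $O^\theta$ denotes its closed $\theta$-neighbourhood in that chart. For a ball $U$, we denote by $aU$ the concentric ball with $a$ times the radius.

**LEMMA 4.1.** *Let $\beta,\sigma>0$, and let $\mathcal U$ be a finite family of open balls centred on $\{\Re\ell=0\}$. Let $s$ be small enough, and let $t$ be small enough compared with $s$. Then there are finitely many disjoint compact sets $O_1,\dots,O_n\subset2\mathbb B\cap\{|v|<2\sqrt t\}$, called plates, each of diameter less than $\sigma/4$ and convex in a holomorphic chart, such that the following hold for all small $\theta>0$.*

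*(i) $\bigcup O_i^\theta$ is polynomially convex.*

*(ii) On each $O_i^\theta$, at least one of $F$ and $\Re\ell-s$ has no zeros.*

*(iii) A path in $\overline{\mathbb B}$ from $\{|v|\le\sqrt t/2\}$ to $\{|v|\ge2\sqrt t\}$ that misses the plates and the balls of $\mathcal U$ is longer than $\beta$.*

*(iv) Every point of $\frac32\overline{\mathbb B}\cap\{\Re\ell\ge0\}$ outside $\bigcup O_i^\theta$ is joined to $\{\Re\ell\ge4s\}$ by a path that misses $\bigcup O_i^\theta$ and has length less than $7\beta$ and diameter less than $\sigma$. In $\{\Re\ell<s/2\}$, the path is a straight segment in the direction $\nabla\Re\ell$. If the point lies in $\frac14U$ for some $U\in\mathcal U$, the length is less than $\sigma$.*

**Proof.** Put $\rho=|v|^2+t|z|^2/10$. Consider the shell $t\le\rho\le t+h$ in $2\overline{\mathbb B}$, where $h\ll t$. There $|v|$ is comparable to $\sqrt t$, and $d\rho\ne0$. Choose $h$ so that the gradient lines of $\rho$ cross the shell within a length much smaller than $\beta$ and $\sigma$.

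Divide the shell into $m$ subshells of equal $\rho$-thickness, and put $\tau=\beta/m$. Take $m$ so large that $\tau\ll\sigma$, and that points of a level set at distance less than $3\tau$ are joined in that level set by a path at most $4/3$ times as long as their distance.

*Plates.* The function $\rho$ is a strictly convex quadratic polynomial in $(z,F(z))$. Expanding it at $(a,F(a))$ gives an entire function $\Lambda_a$, with $\Lambda_a(a)=0$, and constants $c_1,c_2>0$, such that
$$c_1|z-a|^2\le\rho(z)-\rho(a)-\Re\Lambda_a(z)\le c_2|z-a|^2\qquad(a,z\in2\overline{\mathbb B}).\tag{4.1}$$
For $a$ in the shell, take a chart centred at $a$ whose derivative at $a$ is unitary and whose first coordinate is a positive multiple of $\Lambda_a$. The *plate with centre $a$* is the ball of radius $\delta$ in the real hyperplane $\Re\Lambda_a=0$ of this chart. For small $\delta$, it is polynomially convex and lies in $\{\rho(a)\le\rho\le\rho(a)+2c_2\delta^2\}$.

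In the interior of each subshell, take levels of $\rho$ spaced by $3c_2\delta^2$. Fix $K$ with $c_1(K-2)^2>2c_2$. Group the levels into blocks of $n_1$ consecutive levels, where $n_1$ depends only on $K$ and $N$.

For each block, take a maximal $\delta/10$-separated set in the part of its first level lying in $\frac74\overline{\mathbb B}$. Split this set into $n_1$ classes, each $(K+1)\delta$-separated. Move the $i$-th class along gradient lines to the $i$-th level; the displacement is $O(\delta^2)$. Use the resulting points as centres of plates.

By (4.1), $\Re\Lambda_a<0$ on all plates of lower levels and on the other plates of the level of $a$. Adding the plates one at a time and applying Kallin's lemma gives (i), for this family and for every subfamily. Property (ii) holds for small $\delta$, because $v\ne0$ on the shell.

Suppose that a path in $\overline{\mathbb B}$ crosses a block within length $\delta/4$. Then it stays within $\delta/2$ of some centre $a$. By (4.1), $\Re\Lambda_a$ changes sign on it, so it meets a plate. The number of blocks is of order $\delta^{-2}$. Hence, for small $\delta$, crossing a subshell while missing all plates takes a length greater than $\tau$.

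*Removing superfluous plates.* Keep a plate only if it can be reached from the inner boundary of its subshell by a path in that subshell that has length at most $\tau$ and meets no plate before its endpoint. A crossing of length at most $\tau$ meets some plate, and the first plate it meets is kept. So the lower bound survives.

Next, discard all plates that meet $\frac12U$ for some $U\in\mathcal U$. They lie in $U$ when $\delta$ is small. Summing over the subshells gives (iii).

*Proof of (iv).* Choose $\theta$ so small that, for each remaining plate, a fixed access path misses the other thickened plates. The boundary of a thickened plate has intrinsic diameter $O(\delta)$. So each point of that boundary is joined to the inner boundary of the subshell, without entering any thickened plate, by a path of length at most $\tau+O(\delta)$.

Let $z$ be a point of a subshell outside the thickened plates, and let $\gamma$ be the gradient line through $z$ in this subshell. Move inward along $\gamma$ until a thickened plate or the inner boundary is reached. This shows that $z$ is joined to the inner boundary by a path of length less than $1.1\tau$. The same holds for the outer endpoint of $\gamma$. The two foot points are less than $3\tau$ apart and can be joined on the inner boundary. Thus $z$ is joined to the outer endpoint of $\gamma$ by a path of length less than $6\tau$.

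Repeating this in each subshell, we leave the shell within length $6\beta$, staying within $6\tau$ of one gradient line.

The remaining moves have length $O(s)$.

- From $\{\rho<t\}$, move in the direction $\nabla\Re\ell$ to the shell.
- From $\{|v|>2\sqrt t\}$, move in the same direction until $\Re\ell\ge4s$ or $|v|=2\sqrt t$.
- From $\{\rho\ge t+h,\ |v|\le2\sqrt t\}$, use local coordinates $(v,u)$ and keep $u$ fixed. Move $v$ radially to $|v|=2\sqrt t$, which increases $\rho$. Then move along this sphere to $(2\sqrt t,0)$, and increase $\Re\ell$ to $4s$.

A small perturbation takes the path off the boundaries of the thickened plates. If the starting point lies in $\frac14U$, no plates are in the way and the whole path has length $O(s)$. ∎

## 5. Extending a hypersurface across a hyperplane

**PROPOSITION 5.1.** *Let $(F,\ell)$ be regular, and let $\beta$ and $\mathcal U$ be as in Lemma 4.1. For every sufficiently small $\sigma>0$ there is an entire function $G$ such that, for almost every small $c$, the set $Z=\{G=c\}$ is smooth, contains no hyperplane, and has the following properties.*

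*(a) On $\overline{\mathbb B}\cap\{\Re\ell\le0\}$, the function $G-c$ is the product of a zero-free function and a function within $\sigma$ of $F$ in the $C^1$ norm.*

*(b) A path in $Z\cap\overline{\mathbb B}$ of length at most $\beta$ that starts in $\{\Re\ell\le0\}$ and misses the balls of $\mathcal U$ stays in $\{\Re\ell<\sigma,\ |F|<\sigma\}$.*

*(c) Every point of $Z\cap\overline{\mathbb B}\cap\{\Re\ell\ge0\}$ is joined in $Z$ to $\{\Re\ell\ge\sigma\}$ by a path of length less than $8\beta$ and diameter less than $3\sigma$. If the point lies in $\frac15U$ for some $U\in\mathcal U$, the length is less than $3\sigma$.*

*(d) Every point of $\overline{\mathbb B}\cap\{\Re\ell\ge\sigma\}$ is within $\sigma$ of $Z$. Any two points $p,q$ of $Z$ in this set are joined in $Z$ by a path of length less than $|p-q|+\sigma$ that stays within $\sigma$ of the segment $[p,q]$.*

**Proof.** Put $\sigma'=\sigma/100$. Apply Lemma 4.1 with $\sigma'$ in place of $\sigma$, and with $s\ll\sigma'$.

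*Step 1. Obstacles.* Add to the plates a strictly convex compact set $O_0$ with
$$2\overline{\mathbb B}\cap\{\Re\ell\le s/4\}\subset O_0\subset\{\Re\ell<s/3\}.$$
Write $O=\bigcup_{i\ge0}O_i$ and $O^\theta=\bigcup_{i\ge0}O_i^\theta$. Choose $\theta$ so small that

- Lemma 4.1 applies with $\theta$ and with $3\theta$,
- $O^{3\theta}$ is polynomially convex (Kallin's lemma, applied with $\ell$),
- each thickened plate has diameter less than $\sigma'/2$, and
- $O_0^{3\theta}\setminus O_0$ contains no segment of length $\sigma'/2$.

Call the complement of $O^\theta$ the *free region*. By convexity of $O_0^\theta$, the paths of Lemma 4.1(iv) that start in the free region stay in it.

*Step 2. Exponents.* Let $z\in2\overline{\mathbb B}$ be a point outside the interior of $O^\theta$. By the Oka–Weil theorem there is a polynomial $\lambda$ with $\Re\lambda(z)<0$ and $\Re\lambda>0$ on $O$. We construct it as follows.

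- If $z\in O_i^{3\theta}$, approximate on $O_i^{3\theta}$ a function that is affine in the chart and whose real part separates $z$ from $O_i$.
- On the other components of $O^{3\theta}$, approximate $1$.
- If $z\notin O^{3\theta}$, approximate $-1$ near $z$.

Choose finitely many such polynomials $\lambda_1,\dots,\lambda_r$, so that the sets $\{\Re\lambda_i<0\}$ cover the closure of the free region in $2\overline{\mathbb B}$. Put $\lambda_0=2s-\ell$.

A holomorphic function on a manifold has finitely many critical values on a compact set. After adding small real constants to $\lambda_1,\dots,\lambda_r$, we can therefore find $\kappa\in(0,s/10)$ such that

- the sets $\{\Re\lambda_i<-\kappa\}$ still form a cover,
- $\Re\lambda_i>\kappa$ on $O$, and
- the level sets $\{\lambda_i=\zeta\}$ with $|\Re\zeta|\le\kappa$ are smooth and transverse to $M$ in $3\overline{\mathbb B}$.

Call these level sets *leaves*. Near $O_i^{2\theta}$, a leaf is close to an affine hyperplane of the chart that misses $O_i$. By Step 1, every point of a leaf is therefore joined within that leaf to the complement of $O^{2\theta}$ by a path shorter than $\sigma'$.

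We need one more exponent. By Lemma 4.1(ii) and the Oka–Weil theorem, there is a polynomial $w$ such that
$$\psi=\ell-s+Fw$$
has nonvanishing real part on $O^{3\theta}$, negative on $O_0^{3\theta}$. Indeed, approximate $0$ on the components where $\Re\ell-s$ has no zeros, and $(1-\ell+s)/F$ on the others. Add to $\psi$ a real constant, much smaller than $\sqrt t$, so that Lemma 3.2 applies to $(F,\psi)$. The level sets $\{\psi=i\tau\}$, $\tau\in\mathbb R$, will also be called leaves. They miss $O^{3\theta}$.

*Step 3. Stations.* Consider the pairs $(\Sigma,z)$ with $z\in\Sigma\cap\frac43\overline{\mathbb B}$ of the following three types:

- $\Sigma$ is a leaf;
- $\Sigma$ is a complex hyperplane, and $z$ is not an interior point of $O^{2\theta}$;
- $\Sigma=M$ and $\Re\ell(z)\ge4s$.

For each pair there is a path in $\Sigma$, shorter than $2\sigma'$, from $z$ to a point $z'$ of the free region. For the first two types we can take $z'\notin M$. For the third we take $z'=z$. Place at $z'$ a small piece of a complex hyperplane transverse to $\Sigma$, and call it a *station*.

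The same station serves all nearby pairs, and the pairs form a compact family. So finitely many stations serve them all. Add further stations so that they are $\sigma'$-dense in $\frac32\overline{\mathbb B}\cap\{\Re\ell\ge4s\}$.

Join each station to a station in $\{\Re\ell\ge4s\}$ by a polygonal path in the free region, using Lemma 4.1(iv). We may assume that these paths miss $M$ in $\{\Re\ell\le3s\}$. Also join any two stations in $\{\Re\ell\ge4s\}$ by a segment.

After subdivision and a generic perturbation, each station and each segment lies in a complex hyperplane $\{g=0\}$ transverse to $M$, consecutive hyperplanes are transverse, and one of the following holds for each station or segment.

1. It lies in $\{\Re\ell>5s/2\}$. Then put $H=g$ and $\lambda=\lambda_0$.
2. It misses $M$ and lies in some $\{\Re\lambda_i<-\kappa\}$. Then put $H=Fg$ and $\lambda=\lambda_i$.

Shift each $\lambda$ by a real constant of modulus less than $\kappa$, so that Lemma 3.2 applies. Form the hypersurfaces
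$$Y_\nu=\{H=c_\nu e^{k\lambda}\},\qquad\nu=1,\dots,\nu_0,$$
with $k$ large. They contain $C^1$-close copies of the stations and of the hyperplanes along the segments, and the transverse crossings of consecutive pieces persist. In $2\overline{\mathbb B}$, they miss $O$ and they miss $M\cap\{\Re\ell\le3s/2\}$. In case 2 the latter holds because $H=0$ on $M$.

Fix $\kappa_0\ll\sqrt t$ such that $|\Re\psi|>\kappa_0$ on $O$. Put
$$Y_0=\{F=c_0e^{k_0\psi}\},\qquad I=Y_0\cap2\overline{\mathbb B}\cap\{\Re\psi\le-\kappa_0\}.$$
As $k_0\to\infty$, the set $I$ approaches a subset of $M\cap\{\Re\ell<s\}$. Choose $k_0$ so large that $I$ misses all $Y_\nu$ with $\nu\ge1$. In $2\overline{\mathbb B}$, the hypersurface $Y_0$ meets $O$ only in $I$.

By Sard's theorem, the constants $c_\nu$ can be chosen near $1$ so that $X=\bigcup_{\nu\ge0}Y_\nu$ has normal crossings. Let $G$ be the product of the defining functions of the $Y_\nu$.

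*Step 4. Every point is near a station.* We claim that, if $k$ and $k_0$ are large, each point of $X\cap\frac54\overline{\mathbb B}\cap\{\Re\ell\ge-s\}$ is joined in $X$ to the copy of a station by a path shorter than $10\sigma'$.

By Lemma 3.2(c), a short path leads to a point near a sheet of the component in question. There are three cases.

- The sheet is of the second kind. It lies in a leaf, and Step 3 gives a path to a station.
- The sheet lies in a hyperplane. Follow a segment of length at most $\sigma'$ in this hyperplane. By Step 1, the segment leaves $O^{2\theta}$ unless it first meets $\{\Re\lambda=0\}$. Then follow the path of Step 3.
- The sheet lies in $M$. Move in $M$, increasing $\Re\ell$ to $4s$ if necessary. This takes length $O(s)$. Then follow the path of Step 3.

In the last two cases, stop if the path reaches the zero set of the real part of the exponent. By Lemma 3.2(c), pass there to a sheet of the second kind, and finish as in the first case.

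All these paths can be perturbed to avoid the hypersurfaces deleted in the definition of a sheet, since those have real codimension two in the sheet. By Lemma 3.2(b), they can then be followed in $X$. By compactness of $Y_\infty\cap\frac54\overline{\mathbb B}$, finitely many of them suffice. This proves the claim.

The claim and the polygonal paths of Step 3 give (c) and (d) for $X$, with room to spare. Lemma 3.1 transfers them to $Z$.

*Step 5. The lower bound.* Let $\alpha$ be a path in $X\cap\overline{\mathbb B}$ that starts in $\{\Re\ell\le0\}$, misses the balls of $\mathcal U$, and ends outside $\{\Re\ell<\sigma,\ |F|<\sigma\}$. It starts in $I$ and ends outside $I$.

Consider its last point in $I$. Since $I$ misses the other components, $\Re\psi=-\kappa_0$ at that point. Hence $|v|<\sqrt t/2$ there. From then on, $\alpha$ misses the plates, and it reaches $\{|v|\ge2\sqrt t\}$. By Lemma 4.1(iii), it is longer than $\beta$. Compactness of paths gives (b) for $Z$ when $c$ is small.

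Finally, on $O_0\cap2\overline{\mathbb B}$ the defining function of $Y_0$ is close to $F$, and the other factors have no zeros. This gives (a). Almost every $Z$ is smooth. If uncountably many level sets of $G$ contained hyperplanes, these would be parallel, and $G$ would be a function of one linear form. That is impossible, because $X$ has crossings. ∎

## 6. Roads, caps and gates

Fix an admissible $d$ and $0<\varepsilon<1/8$. From now on, constants in $O(\varepsilon)$ depend only on $N$.

By the Besicovitch covering theorem, $\mathbb B$ has a locally finite cover by closed Euclidean balls $K_\nu$, with centres $v_\nu$, such that
$$\operatorname{diam}_dK_\nu<\min\{\varepsilon,\ (1-|v_\nu|)/4\}.$$
The balls can be given colours $1,\dots,n_0$, where $n_0$ depends only on $N$, so that balls of the same colour are disjoint.

**LEMMA 6.1.** *There are a locally finite polygonal graph $\Gamma\subset\mathbb B$, having the $v_\nu$ among its vertices, and a continuous map $\varphi\colon\Gamma\to\mathbb B$ with the following properties.*

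*(i) $d(\varphi(z),z)<\varepsilon$ on $\Gamma$. The map $\varphi$ is constant near each vertex, including the corners. For distinct $z,w$ on the same segment, $d(\varphi(z),\varphi(w))<|z-w|$.*

*(ii) Any two centres $v,v'$ are joined in $\Gamma$ by a path of Euclidean length at most $d(v,v')+5\varepsilon$.*

*(iii) Every point of $\Gamma$ is joined in $\Gamma$ to a centre by a path of Euclidean length $O(\varepsilon)$.*

**Proof.** For $k\ge1$, let $A_k=\{1-2^{1-k}\le|z|\le1-2^{-k}\}$. Let $A_k'$ be the union of $A_k$ and the adjacent shells, and define $A_k''$ from $A_k'$ in the same way. Put
$$n_k=2^{k+1}(\operatorname{diam}_dA_k+1)+1,\qquad\eta_k=\varepsilon2^{-k}/n_k.$$
Choose a locally finite set $V$, containing the centres, such that every point of $A_k'$ is at $d$-distance less than $\eta_k$ from $V$. For each $k$, and each pair of points of $V$ that can be joined in $A_k''$ by a path of finite $d$-length, choose such a path whose $d$-length is within $\eta_k$ of the infimum.

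Take a path from $v$ to $v'$ of $d$-length less than $d(v,v')+\varepsilon$. Cut it into pieces, letting a piece that starts in $A_k$ run until it first reaches the boundary of $A_k'$. Such a piece, unless it is the last one, has length at least $2^{-k-1}$. The part of the path between two points of $A_k$ has $d$-length less than $\operatorname{diam}_dA_k+\varepsilon$. So at most $n_k$ pieces start in $A_k$.

Replace each piece by the chosen path between the points of $V$ nearest to its ends. This adds at most $3\eta_k$ for each piece. The resulting path has $d$-length less than $d(v,v')+4\varepsilon$.

Subdivide the chosen paths into arcs of $d$-length less than $\varepsilon$. Join each subdivision point to the centre of a ball $K_\nu$ containing it, by a path of $d$-length less than $\min\{\varepsilon,(1-|v_\nu|)/4\}$. Subdivide further, so that each arc lies in a small Euclidean ball of $d$-diameter less than $\varepsilon$.

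Replace each arc by a polygonal arc in the same ball, with the same ends, whose Euclidean length is slightly greater than the $d$-length of the original. This is possible because $d\ge|\cdot|$. Make the excesses sum to less than $\varepsilon$, and make the polygonal arcs meet only at their ends. On each polygonal arc, let $\varphi$ traverse the original arc with speed less than $1$, pausing near the vertices. ∎

**Caps.** Choose radii $r_k\uparrow1$, with $r_0$ small and with very small gaps. Choose convex polytopes $Q_k$ with $r_{k-1}\overline{\mathbb B}\subset\operatorname{Int}Q_k\subset Q_k\subset r_k\mathbb B$. One obtains $Q_k$ from $Q_{k+1}$ by cutting along the facets of $Q_k$, one at a time. Each piece cut off has diameter at most $2(r_{k+1}^2-r_{k-1}^2)^{1/2}$.

Reversing the order of the cuts gives polytopes $\emptyset=P_0\subset P_1\subset\cdots$ exhausting $\mathbb B$, and normalized affine functions $\ell_j$, such that
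$$P_j=P_{j+1}\cap\{\Re\ell_j\le0\}.$$
Put $C_j=P_{j+1}\cap\{\Re\ell_j\ge0\}$ and $\Pi_j=\{\Re\ell_j=0\}$. The hyperplanes $\Pi_j$ form a locally finite family in $\mathbb B$, and they contain all facets of all the caps $C_j$.

We choose the caps so small that each cap $C$ has the following properties:

- its $d$-diameter is less than $\varepsilon$;
- it meets at most one ball $K_\nu$ of each colour;
- either $\varphi$ is constant on $\Gamma\cap C$, or $\Gamma\cap C$ lies in one segment.

We also put the $\Pi_j$ in general position. No $2N+1$ of them have a common point, none contains a vertex of $\Gamma$, and no point of $\Gamma$ lies on two of them.

A generic polygonal path passes from one cap to another only at points lying on exactly one hyperplane. Such a *crossing point* belongs to exactly two caps $C_i$ and $C_j$, $i<j$. It lies on $\Pi_j$ and in the interior of $C_i\cup C_j$.

**Gates.** Every crossing point $h$ of $\Gamma$ is a gate, with *label* $a(h)=\varphi(h)$.

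A cap that meets $\Gamma$ has *class* $0$. The class of any other cap $C$ is the least colour of a ball $K_\nu$ that meets its interior. For such a cap, choose a generic point of $K_\nu\cap\operatorname{Int}C$. Follow the segment from this point towards $v_\nu$, until it first enters a cap of lower class. This happens because $v_\nu\in\Gamma$. The caps traversed before that moment have the same class and the same ball $K_\nu$.

All crossing points of this segment, except the last one, are gates with label $v_\nu$.

The crossing points of $\Gamma$ and of these segments form a locally finite set. Surround them by disjoint closed balls $U_h$, each lying in the interior of the union of its two caps and meeting only one $\Pi_j$. If the balls are small enough, then for all gates $h,h'$ of a cap $C$,
$$d(a(h),z)<2\varepsilon\quad(z\in C),\qquad d(a(h),a(h'))<\operatorname{dist}(U_h,U_{h'})\quad(h\ne h').\tag{6.1}$$
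For caps of class $0$, this follows from Lemma 6.1(i). In any other cap, all gates have the same label.

## 7. Proof of Theorem 1.1

Put $\beta=6\varepsilon$. Choose $\varepsilon_j>0$, with $\varepsilon_{j+1}<\varepsilon_j/2$, so small that

- $\varepsilon_j$ times one plus the number of crossing points in $C_j$ is less than $2^{-j}\varepsilon$;
- $100\varepsilon_j$ is less than the radius of $U_h$, for each crossing point $h\in C_j$;
- a ball of radius $2\varepsilon_j$ centred in $C_j$ meets at most $2N$ of the hyperplanes $\Pi_i$.

Choose a compact convex set $D_j\subset\operatorname{Int}C_j$ such that every point of $C_j$ is within $\varepsilon_j/10$ of $D_j$.

### The induction

Start with $F_0=1$. Suppose that $(F_j,\ell_j)$ is regular, and that $M_j=\{F_j=0\}$ is transverse to the affine hulls of all faces of $P_j$. Put $E_j=M_j\cap P_j$.

Apply Proposition 5.1 with a very small $\sigma_j$. For $\mathcal U$ take the interiors of the balls $U_h$, where $h$ runs over the gates in $C_j\cap\Pi_j$. Put $F_{j+1}=G-c$, choosing $c$ generically so that the inductive hypotheses hold again.

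By transversality and a partition of unity, there are vector fields $V_1,V_2$ near $E_j$, tangent to all faces of $P_j$, with $dF_j(V_1)=1$ and $dF_j(V_2)=i$. Their flows and Proposition 5.1(a) give a homeomorphism
$$\vartheta_j\colon E_j\to E_{j+1}\cap P_j.$$
It preserves the faces of $P_j$, and it is as $C^1$-close to the inclusion as we wish. In particular, we arrange that it moves points by less than $\varepsilon_j/2$.

If the $\sigma_j$ decrease fast enough, the $M_j$ converge in $\mathbb B$, locally as graphs of holomorphic functions, to a smooth closed complex hypersurface $M$. The compositions $\vartheta_k\circ\dots\circ\vartheta_j$ then converge to maps $\Theta_j\colon E_j\to M$, whose images increase and exhaust $M$. We may also assume that $\Theta_{j+1}$ lengthens each path of length at most $9\beta$ by less than $\varepsilon_j$.

### The lower bound

For $p\in\mathbb B$, put $p^*=a(h)$ and $e(p)=0$ if $p$ lies in the ball $U_h$ of a gate $h$. Otherwise put $p^*=p$ and $e(p)=3\varepsilon$. Say that a set has *property* (L) if every path $\alpha$ in it, from $p$ to $q$, satisfies
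$$\operatorname{length}(\alpha)>d(p^*,q^*)-e(p)-e(q),\tag{7.1}$$
unless $p$ and $q$ lie in the ball of the same gate.

If a compact subset of $\mathbb B$ has property (L), then so does some neighbourhood of it. Indeed, by (6.1), the right side of (7.1) is upper semicontinuous. It is negative when $p$ and $q$ are near the same gate ball but not both in it. So the assertion follows by compactness of paths.

We show by induction that $E_j$ has property (L). Let $W_j$ be a compact neighbourhood of $E_j$ with this property. Choose $\sigma_j$ so small that $\operatorname{Int}W_j$ contains both $E_{j+1}\cap P_j$ and
$$P_{j+1}\cap\{\Re\ell_j<\sigma_j,\ |F_j|<\sigma_j\}.$$
Let $T$ be the union of $E_{j+1}\setminus\operatorname{Int}W_j$ and the balls of the gates of $C_j$. Let $\alpha$ be a path in $E_{j+1}$ from $p$ to $q$.

If $\alpha$ misses $T$, it lies in $W_j$ and we are done. Otherwise, let $\alpha_1$ be the part of $\alpha$ up to its first point $p'$ in $T$. This part lies in $W_j$ or is a single point.

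If $p'\in U_h$ for a gate $h$ of $C_j$, then
$$\operatorname{length}(\alpha_1)\ge d(p^*,a(h))-e(p),\tag{7.2}$$
and the inequality is strict unless $p\in U_h$. If $p'$ lies in no such ball, we claim that
$$\operatorname{length}(\alpha_1)>d(p^*,z)-e(p)+2\varepsilon\qquad(z\in C_j).\tag{7.3}$$

If $\alpha_1$ misses $P_j$, then $p\in C_j$ and $e(p)=3\varepsilon$, so the right side of (7.3) is negative. Otherwise, let $p''$ be the last point of $\alpha_1$ in $P_j$. The part of $\alpha_1$ before $p''$ is longer than $d(p^*,p'')-e(p)-3\varepsilon$. The part after $p''$ is longer than $6\varepsilon$, by Proposition 5.1(b). Since $d(p'',z)<\varepsilon$, this proves (7.3).

The same alternative holds for the part of $\alpha$ after its last point in $T$. If (7.3) holds at either end, adding the two estimates and using the first inequality in (6.1) gives (7.1). If (7.2) holds at both ends, with different gates, the middle part of $\alpha$ has length at least $\operatorname{dist}(U_h,U_{h'})$, and the second inequality in (6.1) gives (7.1). With the same gate at both ends, the triangle inequality suffices. Thus $E_{j+1}$ has property (L).

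Make the later perturbations so small that $\Theta_j(E_j)\subset W_j$ for all $j$. Then $M$ has property (L), and therefore
$$d_M(p,q)\ge d(p,q)-6\varepsilon\qquad(p,q\in M).\tag{7.4}$$

### The upper bound

Let the *hub* $H_j$ be the set of points of $M_{j+1}$ within $\sigma_j$ of $D_j$. We identify it with its image under $\Theta_{j+1}$, which we may assume lies in $C_j$. For small $\sigma_j$, Proposition 5.1(c) and (d) give the following.

**(A)** $H_j$ is nonempty. Any two of its points $p,q$ are joined in $E_{j+1}$ by a path shorter than $|p-q|+\varepsilon_j$.

**(B)** Each point of $M_{j+1}\cap C_j$ is joined in $M_{j+1}$ to $H_j$ by a path of length less than $9\beta$ and diameter less than $\varepsilon_j/2$. If the point lies in $\frac15U_h$ for a gate $h\in C_j\cap\Pi_j$, the length is less than $\varepsilon_j$.

*Every point of $M$ is at $d_M$-distance $O(\varepsilon)$ from a hub.* Write the point as $\Theta_{j+1}(p)$ with $p\in E_{j+1}\cap C_j$, and follow the path given by (B). If this path stays in $P_{j+1}$, we are done.

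Otherwise, stop at its first point on $bP_{j+1}$, and transport that point by $\vartheta_{j+1},\vartheta_{j+2},\dots$. It remains on the boundaries of the successive polytopes until it first lies in a cap $C_{j'}$ with $j'>j$. At that moment it lies on $\Pi_{j'}$. Start again with (B).

All these points are within $2\varepsilon_j$ of $p$, and each new start is on a different hyperplane. So there are at most $2N$ new starts. Mapping the paths to $M$ proves the assertion.

*Passing between adjacent hubs.* Let $h$ be one of our crossing points, between $C_i$ and $C_j$, where $i<j$. Start at a point of $H_i$ near $h$. By Proposition 5.1(d), move in $M_{i+1}$ towards a point just beyond $\Pi_j$, and stop on $\Pi_j$. This takes length $O(\varepsilon_i)$.

Transport the endpoint to $E_{j+1}$. It stays on $\Pi_j$ and in $\frac15U_h$. The path (B) from it stays in $U_h\subset P_{j+1}$. Hence $H_i$ and $H_j$ contain points within $O(\varepsilon_i)$ of $h$ whose $d_M$-distance is $O(\varepsilon)$. If $h$ is a gate, this distance is $O(\varepsilon_i)$.

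Now take a simple polygonal path of Euclidean length $L$ that changes caps only at gates. Combine the last estimate with (A). By the choice of the $\varepsilon_i$, the errors at all gates sum to $O(\varepsilon)$. So the hubs of the first and last caps of the path are at $d_M$-distance at most $L+O(\varepsilon)$.

Apply this first to the segments of Section 6. Every hub of positive class is within $O(\varepsilon)$ of a hub of lower class. After at most $n_0$ such steps we reach class $0$. By Lemma 6.1(iii), every point $p\in M$ is therefore within $d_M$-distance $O(\varepsilon)$ of the hub of a cap containing a centre $v(p)$. By (7.4), $d(p,v(p))=O(\varepsilon)$.

Lemma 6.1(ii) now gives
$$d_M(p,q)\le d(v(p),v(q))+O(\varepsilon)\le d(p,q)+O(\varepsilon).$$
In particular, $M$ is connected. Since $M$ meets every cap, it is $\varepsilon$-dense for $d$. Together with (7.4), this proves Theorem 1.1, after $\varepsilon$ is replaced by a smaller number. ∎

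## 8. Concluding remarks

The hypothesis $d\ge|\cdot|$ cannot be dropped, since $d_M(p,q)\ge|p-q|$ always holds. Theorem 1.1 thus characterizes the admissible metrics, among length metrics inducing the usual topology, as those that can be reproduced by closed complex hypersurfaces with arbitrarily small error.

The construction prescribes distances, but it gives no control of the topology or the complex structure of $M$. In particular, it does not answer Question 13.2 of [G1], which asks for a complete proper holomorphic embedding of the ball of $\mathbb C^N$ into the ball of $\mathbb C^{N+1}$. For embeddings in large codimension see [D].

Some topology is unavoidable when $N=2$, since a simply connected complex curve has nonpositive curvature, and this restricts its distances. In higher dimensions one may ask the following.

**QUESTION 8.1.** *For large $N$, can the hypersurface in Theorem 1.1 be chosen contractible?*
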